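\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{assum}{Assumption}
\newtheorem{prob}{Problem}

\newcommand{\St}{\mathcal{S}}
\newcommand{\Sp}{\St^{+}}
\newcommand{\SR}{\St^{R}}
\newcommand{\SU}{\St^{U}}
\newcommand{\av}{\pi^{\mathsf{Av}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Identity Concealment Games: Short Proofs via Gibbs Policies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an identity concealment game, a hostile player must reach a target while
staying close, in Kullback--Leibler divergence, to the behavior of an average
player. Karabag, Ornik, and Topcu showed that these games have stationary
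equilibria, and that a near-optimal reply to a fixed opponent can be learned
from the average player's runs. We give short, self-contained proofs of both
results. The policy that solves the optimality equation is a Gibbs
distribution, so it uses every safe action and therefore wins. The equilibrium
then follows from one telescoping identity, with no minimax theorem and no
theory of stochastic shortest path games. The same identity gives the learning
guarantee, with fewer sample runs than were previously required.
\end{abstract}

\section{Introduction}

An agent that pursues a hostile goal under observation has a reason to look
ordinary. \citet{KOT} model this situation by a stochastic reachability game.
The hostile player has to reach a target set with probability one. At each step
it pays the Kullback--Leibler (KL) divergence between its action distribution
and that of an \emph{average player}, and its opponent tries to make the total
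payment large. Their paper has two main results: a stationary equilibrium
exists, and an offline algorithm learns a near-optimal reply to an unknown
stationary opponent.

The obstacle to an equilibrium is that the payments are undiscounted and may be
zero, so the play might go on forever. The original proof shows that any pair of
policies with an infinite expected number of visits to a potentially winning,
non-target state has infinite cost. This takes three auxiliary lemmas on the KL
divergence of distributions on the integers. The proof then passes to a game
with compact action spaces and invokes the existence theorem of \citet{PB}.

We show that all of these steps can be dropped. Whether a stationary policy wins
depends only on which actions it uses, and using all the safe actions is enough.
A KL cost forces the one-step minimizer to use all of them. Hence the minimizing
policy wins automatically. Its competitors are required to win, so policies that
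prolong the game forever never have to be examined. The whole argument consists
of two short lemmas and a telescoping sum (Section~\ref{sec:eq}).

The same sum measures the effect of estimating the opponent's policy, and it
leads to the learning guarantee (Section~\ref{sec:learn}). We keep the original
algorithm and the original number $m$ of samples per state. The required number
of runs falls from $e^{2w}\log(4/\delta)/2+2Se^{w}m$ to $2Se^{w}m$, in the
notation of Proposition~\ref{prop:learn}. The guarantee has a contraction
hypothesis that depends on the data. We prove it for every tolerance $\eps$ when
this hypothesis is assumed in advance. When the hypothesis is only checked on
the observed data, we prove it for $\eps\le2$ and show that it can fail for
large $\eps$.

\section{Related Work}

The model, the two results, the learning algorithm, and the notion of a safe
action come from \citet{KOT}. So does the idea of using the equilibrium value to
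bound the probability of reaching a poorly sampled state. We know of no other
proof of these results, and we use none of the lemmas of that paper.

The individual tools below are classical. Value iteration for stochastic games
goes back to \citet{Shapley}, and monotone iteration from zero for nonnegative
costs to \citet{Strauch}. That randomizing over all safe actions wins almost
surely is due to \citet{AHK}, and Lemma~\ref{lem:safe} is a version of their
argument. The Gibbs form of KL-optimal policies is standard; see
\citet{Todorov} and, for discounted games, \citet{Grau}. \citet{Niekerk} treat
the undiscounted one-player problem using proper policies. Our contribution is
to combine the full support of the Gibbs policy with the winning constraint, so
that no general existence theorem is needed.

On the learning side, Lemma~\ref{lem:model} is a simulation lemma in the style
of \citet{KS}, and Lemma~\ref{lem:dv} is the inequality of \citet{DV}. The
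treatment of dependent samples follows \citet{SL}. \citet{Liu} writes
suboptimality as a KL divergence between path laws and combines this with the
Donsker--Varadhan inequality, as we do in Proposition~\ref{prop:learn}(b). That
work concerns discounted decision processes, and \citet{Chen} study
finite-horizon KL-regularized games. Neither imposes a winning constraint.

\section{Preliminaries}

A \emph{two-player stochastic game} has a finite set $\St$ of $S$ states and an
initial state $s_0$. Each player has at most $A$ actions at each state. At state
$s$, Players 1 and 2 simultaneously choose actions $a$ and $b$, and the next
state is $q$ with probability $\mathcal P(s,a,b,q)$. A \emph{policy} $\pi^i$
assigns an action distribution $\mu^i_t$ to each history up to time $t$. It is
\emph{stationary} if this distribution is a function $\pi^i(s_t)$ of the current
state. Superscripts on $\Pr$ and $\E$ name the policies, and a subscript names
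the starting state, which is $s_0$ by default. For action distributions $x,y$
and a function $u$ on states, let
\[
P_{x,y}u(s)=\sum_{a,b,q}x(a)\,y(b)\,\mathcal P(s,a,b,q)\,u(q).
\]
We identify an action with the point mass on it.

The set $\SR$ of \emph{winning states} is absorbing: each of its states has a
single action for each player and leads to itself. Let $\tau$ be the time of the
first visit to $\SR$. A policy of Player 1 is \emph{winning from $s$} if,
started at $s$, it gives $\tau<\infty$ almost surely against every policy of
Player 2. It is \emph{winning} if it is winning from $s_0$.

We write $\KL(x\|x')=\sum_a x(a)\log(x(a)/x'(a))$, which is nonnegative and
vanishes only if $x=x'$. The total variation distance is
$\TV(y,y')=\max_B\,(y(B)-y'(B))$. Section~\ref{sec:learn} uses two standard tail
bounds. The mean of $m$ independent Bernoulli variables exceeds its expectation
by more than $d$ with probability at most $e^{-2md^2}$ \citep{Hoeffding}. A
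binomial variable with mean $\nu$ is at most $\nu/2$ with probability at most
$e^{-\nu/8}$ \citep[Theorem~4.5]{MU}.

\section{Problem Statement}

An \emph{identity concealment game} is a game as above together with a
stationary policy $\av$ for Player 1, the average player's policy. Player 1
minimizes, and Player 2 maximizes,
\[
C(\pi^1,\pi^2)=\E^{\pi^1,\pi^2}\sum_{t\ge0}\KL\big(\mu^1_t\,\|\,\av(s_t)\big).
\]
Absorbing states contribute nothing to this sum. An action is
\emph{impermissible} if $\av$ gives it probability zero. When Player 1 can win
without such actions, \citet{KOT} delete them from the game, and we adopt the
same standing assumption.

\begin{assum}\label{ass:perm}
The policy $\av$ gives positive probability to every available action.
\end{assum}

In the remaining, \emph{degenerate} case, every winning policy uses an
impermissible action with positive probability against some opponent. This case
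is settled at the end of the proof of Proposition~\ref{prop:eq}. Everywhere
else, Assumption~\ref{ass:perm} is in force.

\begin{prob}
Find a stationary winning policy $\pi^{1,*}$ and a stationary policy
$\pi^{2,*}$ such that
\begin{equation}\label{eq:saddle}
C(\pi^{1,*},\pi^2)\le v^*:=C(\pi^{1,*},\pi^{2,*})\le C(\pi^1,\pi^{2,*})
\end{equation}
for all policies $\pi^2$ and all winning policies $\pi^1$, stationary or not.
\end{prob}

\begin{prob}
Player 2 follows an unknown stationary policy $y$. Let $\pi^\circ$ minimize
$C(\cdot,y)$ among winning policies. Given $\eps>0$ and
$\lambda,\delta\in(0,1]$, use independent runs of $(\av,y)$ to find a policy
$\pi^1$ that, with probability at least $1-\delta$, satisfies
\begin{equation}\label{eq:goal}
C(\pi^1,y)\le C(\pi^\circ,y)+\eps
\qquad\text{and}\qquad
{\Pr}^{\pi^1,y}(\text{reach }\SR)\ge1-\lambda .
\end{equation}
\end{prob}

\section{Equilibrium Policies}\label{sec:eq}

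Let $\Sp$ be the set of states from which Player 1 has a winning policy. An
action at $s\in\Sp$ is \emph{safe} if the next state lies in $\Sp$ whatever
Player 2 does. A distribution or a policy is safe if it uses only safe actions.
A stationary policy is \emph{fully mixed} if its support at each state of $\Sp$
is exactly the set of safe actions. Let $c$ be the maximum of
$\log(1/\av(s,a))$ over $s\in\Sp$ and safe $a$. Every safe distribution $x$ at
$s$ then satisfies $\KL(x\|\av(s))\le c$.

\begin{lem}\label{lem:safe}
(a) A policy that is winning from a state of $\Sp$ almost surely uses only safe
actions, against every opponent. In particular, each state of $\Sp$ has a safe
action.

(b) For each fully mixed $\sigma$ there is $g:\Sp\to[0,\infty)$, zero on $\SR$,
such that
\begin{equation}\label{eq:drift}
1+P_{\sigma(s),y}\,g(s)\le g(s)
\qquad\text{for all $s\in\Sp\setminus\SR$ and all $y$.}
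\end{equation}
Hence $\E_s\tau\le g(s)$ against every opponent, and $\sigma$ is winning from
every state of $\Sp$.
\end{lem}

\begin{proof}
(a) Suppose an unsafe action can be played after a history of positive
probability. Player 2 can reproduce that history and then leave $\Sp$ with
positive probability. The continuation of the policy is not winning from there,
so the policy itself is not winning.

(b) List the states of $\Sp\setminus\SR$ as $q_1,\dots,q_N$ so that at $q_i$,
for every action of Player 2, some safe action leads to
$\SR\cup\{q_1,\dots,q_{i-1}\}$ with positive probability. This can be done
greedily. Indeed, if no state of a nonempty set $U$ of unlisted states can come
next, then at each of them Player 2 has an action under which all safe actions
stay in $U$. By (a), no policy is winning from $U$, a contradiction.

Put $r(q_i)=i$, and $r=0$ on $\SR$. Since $\sigma$ is fully mixed, there is
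$\theta\in(0,1/2]$ such that from each $q_i$ the rank $r$ drops with probability
at least $2\theta$, whatever Player 2 does. Thus $\varphi=\theta^{\,r-N}\ge1$
satisfies $P_{\sigma(s),y}\varphi(s)\ge2\varphi(s)\ge\varphi(s)+1$ on
$\Sp\setminus\SR$. Take $g=\theta^{-N}-\varphi$. Summing \eqref{eq:drift} along
the play gives $\E_s\min(\tau,k)\le g(s)$ for every $k$.
\end{proof}

The next lemma solves the optimality equation. We allow Player 2's choices to be
restricted, so that the lemma also yields best replies.

\begin{lem}\label{lem:gibbs}
For each $s\in\Sp\setminus\SR$, let $Y(s)$ be a nonempty compact convex set of
action distributions of Player 2. There are a function $v:\Sp\to[0,\infty)$ that
is zero on $\SR$, a fully mixed policy $\bar\pi^1$, and choices
$\bar\pi^2(s)\in Y(s)$ such that the residual
\[
G(s,x,y)=\KL(x\|\av(s))+P_{x,y}v(s)-v(s)
\]
satisfies, for all $s\in\Sp\setminus\SR$, all safe $x$, and all $y\in Y(s)$,
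\begin{equation}\label{eq:signs}
G(s,x,\bar\pi^2(s))=\KL(x\|\bar\pi^1(s))\ge0,
\qquad
G(s,\bar\pi^1(s),y)\le0 .
\end{equation}
\end{lem}

\begin{proof}
For $u:\Sp\to\mathbb R$ and $s\in\Sp\setminus\SR$, define a number and a Gibbs
distribution on the safe actions by
\[
F_u(s,y)=-\log\sum_{a\text{ safe}}\av(s,a)\,e^{-P_{a,y}u(s)},
\qquad
x_{u,s,y}(a)=\av(s,a)\,e^{F_u(s,y)-P_{a,y}u(s)} .
\]
Expanding the logarithm shows that, for every safe $x$,
\begin{equation}\label{eq:gibbs}
\KL(x\|\av(s))+P_{x,y}u(s)=F_u(s,y)+\KL(x\|x_{u,s,y}).
\end{equation}
Let $Tu(s)=\max_{y\in Y(s)}F_u(s,y)$, and $Tu=0$ on $\SR$. The map $T$ is
monotone and nonexpansive in the maximum norm, and $T0\ge0$. Take any fully
mixed $\sigma$ and its function $g$. Then \eqref{eq:gibbs} with $x=\sigma(s)$,
together with \eqref{eq:drift}, gives $T(cg)\le cg$. So the iterates $T^k0$
increase, stay below $cg$, and converge to a fixed point $v$.

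Let $\bar y=\bar\pi^2(s)$ maximize $F_v(s,\cdot)$ on $Y(s)$, and let
$\bar x=\bar\pi^1(s)=x_{v,s,\bar y}$. This distribution is positive on every
safe action, so $\bar\pi^1$ is fully mixed. Since $F_v(s,\bar y)=v(s)$, the
first part of \eqref{eq:signs} is \eqref{eq:gibbs}. In particular,
$G(s,\bar x,\bar y)=0$. The derivative of $F_v(s,\cdot)$ at $\bar y$ in the
direction $y-\bar y$ is
$P_{\bar x,y}v(s)-P_{\bar x,\bar y}v(s)=G(s,\bar x,y)$. It is nonpositive
because $\bar y$ is a maximizer, and this is the second part.
\end{proof}

Let $s_0\in\Sp$, and consider any pair of policies under which Player 1 plays
safely and $\tau<\infty$ almost surely. With $\tau_k=\min(\tau,k)$, the
definition of $G$ telescopes to
\[
\E\sum_{t<\tau_k}\KL(\mu^1_t\|\av(s_t))+\E\,v(s_{\tau_k})
=v(s_0)+\E\sum_{t<\tau_k}G(s_t,\mu^1_t,\mu^2_t).
\]
The term $\E\,v(s_{\tau_k})$ tends to zero, since $v$ is bounded and vanishes on
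$\SR$. If the residuals have a constant sign, or if $\E\tau<\infty$, monotone or
dominated convergence gives
\begin{equation}\label{eq:key}
C(\pi^1,\pi^2)=v(s_0)+\E\sum_{t<\tau}G(s_t,\mu^1_t,\mu^2_t).
\end{equation}

\begin{prop}\label{prop:eq}
If Player 1 has a winning policy, then there are a stationary winning policy
$\pi^{1,*}$ and a stationary policy $\pi^{2,*}$ that satisfy \eqref{eq:saddle}.
The value $v^*$ is finite under Assumption~\ref{ass:perm} and infinite in the
degenerate case.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:gibbs} with $Y(s)$ the set of all distributions, and let
$\pi^{i,*}=\bar\pi^i$, extended arbitrarily outside $\Sp$. The policy
$\pi^{1,*}$ is fully mixed, hence winning by Lemma~\ref{lem:safe}(b). Its
residuals are nonpositive, so \eqref{eq:key} gives
$C(\pi^{1,*},\pi^2)\le v(s_0)$ for every $\pi^2$. Any winning $\pi^1$ plays
safely by Lemma~\ref{lem:safe}(a), and its residuals against $\pi^{2,*}$ are
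nonnegative. So \eqref{eq:key} gives $C(\pi^1,\pi^{2,*})\ge v(s_0)$. This proves
\eqref{eq:saddle} with $v^*=v(s_0)$.

In the degenerate case, Lemma~\ref{lem:safe} still provides a stationary winning
policy $\pi^{1,*}$, because it does not involve $\av$. Let $\pi^{2,*}$ be
uniform. Every history that is possible against some opponent is possible
against $\pi^{2,*}$. So every winning policy has infinite cost against
$\pi^{2,*}$, and \eqref{eq:saddle} holds with $v^*=\infty$.
\end{proof}

The proof also gives the optimality equation $v=Tv$ and the convergence of value
iteration from zero. Taking each $Y(s)$ to be a single point in
\eqref{eq:signs} and \eqref{eq:key} gives best replies.

\begin{cor}\label{cor:reply}
Let $y$ be stationary and $Y(s)=\{y(s)\}$. Then $v(s)$ is the least cost against
$y$ of a policy that is winning from $s$. On $\Sp$, the policy $\bar\pi^1$ is
the only stationary policy that is winning and attains this cost from every
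state.
\end{cor}

\section{Offline Learning of the Opponent's Policy}\label{sec:learn}

Let $s_0\in\Sp$. We take $\pi^\circ$ and its value function $v^\circ$ from
Corollary~\ref{cor:reply}. Thus $\pi^\circ$ is fully mixed, and
\begin{equation}\label{eq:vstar}
C(\pi^\circ,y)=v^\circ(s_0)\le C(\pi^{1,*},y)\le v^* .
\end{equation}
We assume $c>0$, since otherwise $\av$ itself wins at no cost. The algorithm of
\citet{KOT} takes a \emph{sample} of $n$ runs of $(\av,y)$, read one after
another, and proceeds as follows.
\begin{enumerate}
\item Call $s\in\Sp$ \emph{known} if it is visited at least $m$ times, and let
$\hat y(s)$ be the empirical distribution of Player 2's first $m$ actions there.
Let $\SU$ be the set of the other states of $\Sp$.
\item Modify the game by making the states of $\SU$ absorbing and winning. In
this game, compute the stationary winning policy $\hat\pi$ that is optimal
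against $\hat y$ from every state.
\item Output the policy $\pi^1$ that follows $\hat\pi$ until it reaches
$\SR\cup\SU$ and follows $\av$ afterwards.
\end{enumerate}
Since $\SR\subseteq\SR\cup\SU\subseteq\Sp$, the modified game has the same set
$\Sp$ and the same safe actions at known states. By Corollary~\ref{cor:reply},
$\hat\pi$ is its Gibbs policy. Let $\hat v$ be the corresponding value function.
From now on, $\tau$ is the time of the first visit to $\SR\cup\SU$. For
stationary policies $\sigma,\sigma'$, put
\[
K(\sigma\|\sigma')=\E^{\sigma,y}\sum_{t<\tau}\KL(\sigma(s_t)\|\sigma'(s_t)),
\qquad J(\sigma)=K(\sigma\|\av).
\]
The output policy pays nothing after $\tau$, so $C(\pi^1,y)=J(\hat\pi)$.

Fix an integer $L\ge1$ and $\beta<1$, and set
\[
H=\frac{L}{1-\beta},\qquad \kappa=\frac{\eps}{cH^2}.
\]
In this notation, the contraction hypothesis of \citet{KOT} reads as follows.

\begin{assum}\label{ass:contr}
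For every $s\in\Sp$, $\ {\Pr}_s^{\hat\pi,\hat y}(\tau>L)\le\beta-\kappa L$.
\end{assum}

This can hold only if $\kappa L\le\beta$, so we assume $\kappa L\le\beta$, and
hence $\kappa<1$. The assumption is a property of the sample. It may be assumed
in advance or checked afterwards, and we treat both uses.

\begin{prop}\label{prop:learn}
Let $w=(v^*+\log2+\eps)/\lambda$, and suppose that
\[
m\ge\frac{4c^2L^4\big(2A\log2+\log(2S/\delta)\big)}{(1-\beta)^4\eps^2},
\qquad n\ge2Se^{w}m .
\]
(a) If Assumption~\ref{ass:contr} holds almost surely, then the output satisfies
\eqref{eq:goal} with probability at least $1-\delta$.

\noindent
(b) If $\eps\le2$, then the probability that Assumption~\ref{ass:contr} holds
and \eqref{eq:goal} fails is at most $\delta$.
\end{prop}

Part (a) is the original statement, with a weaker requirement on $n$. The
condition on $m$ says that $m\kappa^2/4\ge2A\log2+\log(2S/\delta)$. We first
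bound the sampling error.

\begin{lem}\label{lem:sample}
With probability at least $1-\delta$, we have
$\TV(y(s),\hat y(s))\le\kappa/\sqrt8$ at every known state, and
${\Pr}^{\av,y}(\text{reach }\SU)\le e^{-w}$.
\end{lem}

\begin{proof}
For each $s\in\Sp$, draw in advance a list of $m$ independent actions from
$y(s)$. Use it at the first $m$ visits to $s$, and draw afresh at all other
times. The law of the sample is unchanged, and at a known state $\hat y(s)$ is
the empirical distribution of the list. By Hoeffding's bound for each state and
each set of actions, the first claim fails with probability at most
$S2^Ae^{-m\kappa^2/4}\le\delta/2$.

Suppose a run visits $s\in\Sp$ with probability at least $e^{-w}/S$. The number
of runs that visit $s$ is binomial with mean at least $2m$. So $s\in\SU$ with
probability at most $e^{-m/4}\le\delta/(2S)$. With probability at least
$1-\delta/2$, no such state lies in $\SU$. The second claim then follows by
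summing the visiting probabilities over $\SU$.
\end{proof}

The next lemma is identity \eqref{eq:key} for the estimated model.

\begin{lem}\label{lem:model}
Suppose the sample satisfies Assumption~\ref{ass:contr}, and
$\TV(y(s),\hat y(s))\le\alpha\kappa$ at every known state, where $\alpha\le1$.
Then ${\Pr}^{\hat\pi,y}(\tau>kL)\le\beta^k$ for all $k\ge0$, and
$\E^{\hat\pi,y}\tau\le H$. Moreover, every safe stationary $\sigma$ with
$\E^{\sigma,y}\tau<\infty$ satisfies
\begin{equation}\label{eq:model}
\big|J(\sigma)-\hat v(s_0)-K(\sigma\|\hat\pi)\big|
\le\frac{\alpha\eps}{H}\,\E^{\sigma,y}\tau .
\end{equation}
In particular, $J(\hat\pi)\le\hat v(s_0)+\alpha\eps$.
\end{lem}

\begin{proof}
The plays of $\hat\pi$ against $y$ and against $\hat y$ can be coupled so that
they separate with probability at most $\kappa$ per step. So, against either
opponent and from any state of $\Sp$, $\Pr(\tau>L)\le\beta$. By the Markov
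property, $\Pr(\tau>kL)\le\beta^k$ and $\E\tau\le H$. It follows that
$0\le\hat v\le cH$. By \eqref{eq:signs}, the residual of $\hat v$ at
$(s,\sigma(s),y(s))$ equals
\[
\KL(\sigma(s)\|\hat\pi(s))
+P_{\sigma(s),y(s)}\hat v(s)-P_{\sigma(s),\hat y(s)}\hat v(s).
\]
The last two terms differ by at most $\alpha\kappa\cdot cH=\alpha\eps/H$. Now
apply \eqref{eq:key} in the modified game.
\end{proof}

We also need to compare expectations under two policies.

\begin{lem}\label{lem:dv}
Let $\sigma$ be safe and stationary with $\E^{\sigma,y}\tau<\infty$. Let
$\sigma'$ be stationary and positive on all safe actions. If $f$ is a function
of the history up to $\tau$ that is integrable under $(\sigma,y)$, then
\[
\E^{\sigma,y}f\le K(\sigma\|\sigma')
+\log\E^{\sigma',y}\big[e^{f}\mathbf 1_{\tau<\infty}\big].
\]
\end{lem}

\begin{proof}
Let $\Lambda=\sum_{t<\tau}\log(\sigma(s_t,a_t)/\sigma'(s_t,a_t))$. Its terms are
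bounded, so it is integrable under $(\sigma,y)$, with mean
$K(\sigma\|\sigma')$. It is the log-likelihood ratio of the stopped history, so
Jensen's inequality gives
$\E^{\sigma,y}(f-\Lambda)\le\log\E^{\sigma,y}e^{f-\Lambda}
\le\log\E^{\sigma',y}[e^f\mathbf 1_{\tau<\infty}]$.
\end{proof}

It is tempting to apply \eqref{eq:model} to $\pi^\circ$ with
$\E^{\pi^\circ,y}\tau\le H$, and the original proof uses its simulation lemma in
this way. However, Assumption~\ref{ass:contr} concerns $\hat\pi$ and not
$\pi^\circ$. In part (b), the term $K(\pi^\circ\|\hat\pi)$ pays for any extra
time. In part (a), we replace $\pi^\circ$ by the algorithm's own output on a
favorable sample. The appendix proves the following lemma by rounding $y$.

\begin{lem}\label{lem:round}
If Assumption~\ref{ass:contr} holds almost surely, there is a safe stationary
$\sigma$ such that, for almost every sample, $\E^{\sigma,y}\tau\le H$ and
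$J(\sigma)\le v^\circ(s_0)+\eps/4$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:learn}]
Fix a sample that satisfies Assumption~\ref{ass:contr} and the conclusions of
Lemma~\ref{lem:sample}, and let $\alpha=1/\sqrt8$. By Lemma~\ref{lem:model},
$C(\pi^1,y)\le\hat v(s_0)+\alpha\eps$. Since $1-\alpha>0.64$, the first
inequality of \eqref{eq:goal} follows once we show that
\begin{equation}\label{eq:need}
\hat v(s_0)\le v^\circ(s_0)+0.64\,\eps .
\end{equation}

In part (a), apply \eqref{eq:model} to the policy of Lemma~\ref{lem:round}. For
almost every sample as above, this gives
$\hat v(s_0)\le J(\sigma)+\alpha\eps\le v^\circ(s_0)+(1/4+\alpha)\eps$, which
implies \eqref{eq:need}.

In part (b), let $\eta=\alpha\eps/H$. We have $\E^{\pi^\circ,y}\tau<\infty$ by
Lemma~\ref{lem:safe}, and $J(\pi^\circ)\le v^\circ(s_0)$. Inequality
\eqref{eq:model} and Lemma~\ref{lem:dv} with $f=\eta\tau$ give
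\[
\hat v(s_0)\le J(\pi^\circ)+\eta\,\E^{\pi^\circ,y}\tau-K(\pi^\circ\|\hat\pi)
\le v^\circ(s_0)+\log\E^{\hat\pi,y}e^{\eta\tau}.
\]
By Lemma~\ref{lem:model}, $\tau/L$ is stochastically dominated by a geometric
variable under $(\hat\pi,y)$. Also
$e^{-\eta L}-\beta\ge(1-\beta)(1-\alpha\eps)>0$. Hence
\[
\E^{\hat\pi,y}e^{\eta\tau}\le\sum_{k\ge1}(1-\beta)\beta^{k-1}e^{\eta Lk}
=\frac{1-\beta}{e^{-\eta L}-\beta}\le\frac1{1-\alpha\eps}.
\]
The convex function $-\log(1-\alpha\eps)$ is zero at $\eps=0$ and equals
$\log(2+\sqrt2)<1.28$ at $\eps=2$. This gives \eqref{eq:need}.

For the second inequality of \eqref{eq:goal}, apply Lemma~\ref{lem:dv} with
$\sigma=\hat\pi$, $\sigma'=\av$, and $f=w\mathbf 1_{s_\tau\in\SU}$. Using
Lemma~\ref{lem:sample}, the first inequality of \eqref{eq:goal}, and
\eqref{eq:vstar}, we get
\[
w\,{\Pr}^{\hat\pi,y}(s_\tau\in\SU)\le J(\hat\pi)+\log(1+e^{w}e^{-w})
\le v^*+\eps+\log2=\lambda w .
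\]
Since $\tau<\infty$ almost surely, $\pi^1$ wins with probability at least
$1-\lambda$.
\end{proof}

\section{Examples}

The following examples show that two restrictions in our statements are needed.
The proofs above do not depend on them.

\subsection{Impermissible Actions That Are Not Deleted}

At $s_0$, Player 1 has actions $a,a'$, on which $\av$ is uniform, and Player 2
has actions $b,b'$. The pairs $(a,b')$ and $(a',b)$ win at once. The pair
$(a,b)$ leads to a state from which winning costs $\log2$. The pair $(a',b')$
leads to a state from which only an impermissible action wins, and we leave that
action available.

Against any winning policy, Player 2 can secure at least $2\log2$: it plays $b'$
if $a'$ has positive probability, and $b$ otherwise. But if Player 2 plays $b'$
with probability $p$, some winning reply costs $(2-p)\log2$ when $p>0$, and at
most $\log2$ when $p=0$. So no equilibrium exists. The deletion behind
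Assumption~\ref{ass:perm} is therefore a real hypothesis.

\subsection{Checking the Contraction with a Large Tolerance}

Take $S=4$, $A=2$, $L=2$, $\beta=3/4$, $\delta=1/4$, and $\eps=c/2$. Then
$\kappa=1/128$, and the least admissible $m$ does not depend on $c$. Fix this
$m$, and let $c=2m$.

At $s_0$, the average player \emph{waits} or \emph{goes} with equal
probabilities. Going leads to a state $q$ with two actions. One of them wins and
has probability $e^{-c}$ under $\av$, and the other leads to a losing absorbing
state. Waiting returns to $s_0$ unless Player 2 \emph{yields}, in which case it
wins. Under $y$, Player 2 yields with probability $1/m$.

For all large $n$, with probability more than $1/4$, both $s_0$ and $q$ are
known and the first $m$ actions of Player 2 at $s_0$ include no yield. This is
because $(1-1/m)^m>1/3$. On that event $\hat v(s_0)=\hat v(q)=c$, and
$\hat\pi(s_0)$ is uniform. Assumption~\ref{ass:contr} holds, since
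$1/2\le\beta-\kappa L$. The output costs $cm/(m+1)>2m-2$. A winning policy that
goes with probability $\rho>0$ at each step costs at most $m\log2+\rho mc$, so
$C(\pi^\circ,y)\le m\log2$. The gap exceeds $m=\eps$. Thus
Proposition~\ref{prop:learn}(b) is false without an upper bound on $\eps$. For a
tolerance above $2$, one can still apply it with $\eps=2$.

\section{Conclusion}

A KL cost makes the minimizing policy use every safe action, and this alone
makes the policy win. With this observation, equilibria of identity concealment
games follow from monotone iteration and one telescoping identity. The same
identity, combined with two tail bounds and a change of measure, gives the
offline learning guarantee.

\appendix
\section{Proof of the Rounding Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
At each $s\in\Sp$, choose an action $b$ in the support of $y(s)$ that minimizes
$P_{\pi^\circ(s),b}v^\circ(s)$ over that support. Round the probabilities of the
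other actions down to multiples of $1/m$, and give the remaining mass to $b$.
The result $y'(s)$ is a possible empirical distribution of $m$ draws from
$y(s)$, and $\TV(y(s),y'(s))\le A/m\le\kappa/4$. By the choice of $b$, the
residuals of $v^\circ$ under $(\pi^\circ,y')$ are nonpositive. So
\eqref{eq:key}, in the original game, gives $C(\pi^\circ,y')\le v^\circ(s_0)$.

Let $\St'$ be the set of states of $\Sp$ that $(\av,y)$ visits with positive
probability. We claim that, with positive probability, the known states are
exactly those of $\St'$ and $\hat y=y'$ on them. The lists in the proof of
Lemma~\ref{lem:sample} have empirical distributions $y'(s)$ with positive
probability. Fix such lists. While some state of $\St'$ has an unused list
entry, the next run has a positive probability of using one. To see this, follow
a possible path until it first meets such a state; all earlier draws on the path
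are fresh. There are at most $Sm\le n$ entries, so the claim follows.

Assumption~\ref{ass:contr} therefore holds for a sample of this kind. Mark the
objects computed from it by primes, and let $\sigma=\hat\pi'$, extended safely
to all of $\Sp$. The policy $\pi^\circ$ is winning in the modified game, so
$\hat v'(s_0)\le C(\pi^\circ,y')\le v^\circ(s_0)$. Lemma~\ref{lem:model} with
$\alpha=1/4$ gives
\[
\E^{\sigma,y}\tau'\le H,\qquad J'(\sigma)\le v^\circ(s_0)+\eps/4 .
\]
For almost every sample, the known states lie in $\St'$, so $\tau\le\tau'$.
Stage costs are nonnegative, so the same bounds hold for $\tau$ and $J(\sigma)$.
\end{proof}

\end{document}
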